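\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Puncture, then count neighbors:\\
\Large A short proof of the exponential alphabet lower bound for list-decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alrabiah, Guruswami, and Li showed that, for every $L\ge2$, a code of rate $R$ that is list-decodable with list size $L$ from a fraction $\frac{L}{L+1}(1-R-\eps)$ of errors needs an alphabet of size $2^{\Omega_{L,R}(1/\eps)}$. We prove their theorem in full in about a page, using one pigeonhole lemma and the Cauchy--Schwarz inequality. The idea is to measure distances between codewords only after puncturing. This removes both auxiliary constructions of the original proof, namely a subcode of large distance and a set family with large unions. The proof also gives the explicit bound $2^{R(1-R)/(20L\eps)}$, where the earlier constant in the exponent was exponentially small in $L$.
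\end{abstract}

\section{Introduction}

A code $C\subseteq[q]^n$ is \emph{$(p,L)$-list-decodable} if no Hamming ball of radius $pn$ contains $L+1$ of its codewords. For codes of rate $R$, the generalized Singleton bound of Shangguan and Tamo~\cite{ST20} limits $p$ to $\frac{L}{L+1}(1-R)+o(1)$. Alrabiah, Guruswami, and Li~\cite{AGL24} proved that when $L\ge 2$, coming within $\eps$ of this limit forces $q\ge2^{\alpha_{L,R}/\eps}$ for some $\alpha_{L,R}>0$, provided that $n\ge\Omega_{L,R}(1/\eps)$. We give a simpler proof of their theorem, in the following explicit form.

\begin{theorem}\label{thm:main}
Let $L\ge2$ be an integer, $R\in(0,1)$, $\eps>0$, and $n\ge 3L/\eps$. If a code $C\subseteq[q]^n$ of rate $R$ is $\bigl(\frac{L}{L+1}(1-R-\eps),L\bigr)$-list-decodable, then
\[
q\ \ge\ 2^{R(1-R)/(20L\eps)}.
\]
\end{theorem}

Nothing is assumed about linearity or minimum distance. The hypothesis $L\ge2$ is necessary, since algebraic-geometry codes achieve $q=O(1/\eps^2)$ for $L=1$~\cite{TVZ82}. The dependence on $\eps$ is optimal, since expurgated random codes achieve $q=2^{O(1/\eps)}$ (see~\cite{AGL24}).

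\begin{remark}
Increasing $\eps$ weakens the list-decoding hypothesis. So for every $n$ and every $\eps\ge0$, the theorem holds with $\max\{\eps,3L/n\}$ in place of $\eps$ in the conclusion. This gives $q\ge 2^{R(1-R)/(60L^2\eps)}$ for all $\eps\ge1/n$, and $q\ge2^{R(1-R)n/(60L^2)}$ for $\eps=0$. Thus the subconstant and exact regimes of~\cite{AGL24} are covered too.
\end{remark}

The first exponential lower bound of this kind is due to Brakensiek, Dhar, and Gopi~\cite{BDG22}, who treated linear MDS codes with $L=2$ and $\eps=0$. The proof in~\cite{AGL24} grew out of theirs, and it is the only earlier proof of the general theorem that we know. Chen, Cheraghchi, Si, and Zhang~\cite{CCSZ26} recently adapted its pigeonhole step to list-recovery of folded Reed--Solomon codes. We also keep that step, together with the list-decoding center of~\cite{AGL24}. Section~\ref{ssec:comparison} says what is borrowed and what is new. The proof itself is in Section~\ref{sec:proof} and uses no earlier result.

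\section{Preliminaries}\label{sec:prelims}

Write $[n]=\{1,\dots,n\}$, and let $d(\cdot,\cdot)$ be the Hamming distance. Alphabets have size $q\ge2$. A code $C\subseteq[q]^n$ has \emph{rate} $R$ if $|C|=q^{Rn}$.

We will round the decoding radius down to a multiple $Ls$ of the list size. Given $s$, call the first $m=n-Ls$ coordinates the \emph{head} and the last $Ls$ coordinates the \emph{tail}. The \emph{head distance} $\Delta(c,c')$ is the number of head coordinates on which $c$ and $c'$ differ. Distinct codewords may be at head distance $0$, and they are still counted separately.

\section{Technical overview}

We compare two counts. List-decodability says that a codeword has few neighbors in head distance. On the other hand, a large code has many collisions when it is projected onto a random subset of the head. Apart from at most $L$ very close codewords, each neighbor causes a collision with exponentially small probability, so there must be exponentially many neighbors. The two counts are compatible only if $q$ is large.

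\subsection{Comparison to \cite{AGL24}}\label{ssec:comparison}

The proof in~\cite{AGL24} fixes a codeword $c$ and, for many sets $A$, picks another codeword that agrees with $c$ on $A$. By pigeonhole, many of the chosen codewords also agree with each other on a short block $I_0$. Any $L$ \emph{distinct} ones then lie in a small ball together with $c$. Much of the work goes into distinctness, because one codeword might be chosen for many sets $A$. Our proof differs in three ways.

\begin{enumerate}
\item \textbf{No subcode of large distance.}
In~\cite{AGL24}, a Johnson-type count of $L$-wise intersections of supports first produces a subcode of relative distance $p+\frac{p^L}{2L}$. (Goldberg, Shangguan, and Tamo~\cite{GST22} proved a related subcode theorem.) We observe that only the head distance matters, and that the final configuration already controls it: just take $I_0$ to be empty. One lemma therefore serves both purposes.

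\item \textbf{No special set family.}
Next, \cite{AGL24} uses a Chernoff bound to construct exponentially many sets $A$ whose $W$-wise unions are all large, for a suitable constant $W$. This ensures that no codeword is chosen $W$ times. We average over \emph{all} sets $A$ of a given size and count codewords directly, so there are no repetitions to rule out.

\item \textbf{A better constant.}
The gain $\frac{p^L}{2L}$ in distance leads to a constant $\alpha_{L,R}$ that is exponentially small in $L$. The authors of~\cite{AGL24} point out that $\Omega_R(1/L)$ is possible under an extra assumption on the minimum distance. We get it for all codes.
\end{enumerate}

The two tools that remain are not new. Lemma~\ref{lem:neighbors} is the configuration of~\cite{AGL24}, which builds on~\cite{BDG22,ST20}, restated as a counting bound with $|I_0|$ left free. The Cauchy--Schwarz step is the standard lower bound on binomial moments of the distance distribution; see~\cite{Abd97,AB99}. Our contribution is that these two suffice, once the lemma is used at two radii.

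\subsection{Warmup: list size two, with no gap}

The following case shows the whole argument without any rounding. It is not needed in Section~\ref{sec:proof}.

\begin{proposition}
Let $k,s\ge1$, $q\ge3$, and $n=k+3s$. If $C\subseteq[q]^n$ has $q^k$ codewords and is $(2s/n,2)$-list-decodable, then $q\ge\binom{k+s}{k-1}-6$.
\end{proposition}

\begin{proof}
The head has length $k+s$ and the tail has length $2s$. A codeword $c$ has at most one other codeword within head distance $s$. Indeed, given two of them, take the head of $c$ and fill in half of the tail from each. The resulting word is within distance $2s$ of all three codewords. Similarly, $c$ has at most $q^2$ other codewords within head distance $s+1$. Otherwise two of them share their first two tail symbols, and we copy those symbols and split the remaining $2s-2$ evenly.

Now choose $c\in C$ and a $(k-1)$-subset $A$ of the head uniformly at random. By Cauchy--Schwarz, at least $q-1$ other codewords agree with $c$ on $A$, on average. A codeword at head distance $s+1$ does so for exactly one $A$, and a more distant one never does. Hence $q-1\le1+q^2/\binom{k+s}{k-1}$, that is, $\binom{k+s}{k-1}\le\frac{q^2}{q-2}\le q+6$.
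\end{proof}

For comparison, the bound of~\cite{BDG22} for linear MDS codes is $q\ge\binom{k+s}{k-1}-1$.

\section{The full lower bound}\label{sec:proof}

\subsection{The ingredient}

\begin{lemma}\label{lem:neighbors}
Let $0\le t\le s$ be integers with $Ls\le n$, and let $C\subseteq[q]^n$ be $(Ls/n,L)$-list-decodable. For every $c\in C$, at most $Lq^{Lt}$ codewords $c'$, including $c$ itself, satisfy $\Delta(c,c')\le s+(L-1)t$.
\end{lemma}

\begin{proof}
Split the tail into a block $I_0$ of size $Lt$ and blocks $I_1,\dots,I_L$ of size $s-t$. If the claim fails, then at least $Lq^{Lt}$ codewords other than $c$ satisfy the inequality. By pigeonhole, $L$ of them, say $c_1,\dots,c_L$, agree on $I_0$. Let $y$ equal $c$ on the head and equal $c_j$ on $I_0\cup I_j$ for each $j\in[L]$ (see Figure~\ref{fig:center}). Then $d(y,c)\le Ls$, and for each $j$,
\[
d(y,c_j)\ \le\ \Delta(c,c_j)+(L-1)(s-t)\ \le\ Ls .
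\]
So a ball of radius $Ls$ contains $L+1$ distinct codewords, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{r|c|c|c|c|}
 & head & $I_0$ & $I_1$ & $I_2$\\
length & $m$ & $2t$ & $s-t$ & $s-t$\\ \hline
$c$ & $u$ & $*$ & $*$ & $*$\\
$c_1$ & $u$ with at most $s+t$ changes & $z$ & $v_1$ & $*$\\
$c_2$ & $u$ with at most $s+t$ changes & $z$ & $*$ & $v_2$\\ \hline
$y$ & $u$ & $z$ & $v_1$ & $v_2$\\ \hline
\end{tabular}
\caption{The center $y$ of Lemma~\ref{lem:neighbors} when $L=2$. Stars denote arbitrary strings. Each of the three codewords is within distance $2s$ of $y$.}
\label{fig:center}
\end{figure}

\subsection{Proof}

We first prove the bound with integer parameters. Theorem~\ref{thm:main} then follows by substitution.

\begin{theorem}\label{thm:integer}
Let $a,s,t\ge0$ be integers with $t\le s$, put $m=n-Ls$, and suppose that
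\begin{equation}\label{eq:condition}
0\ \le\ m-a\ \le\ s+(L-1)t .
\end{equation}
If $C\subseteq[q]^n$ is $(Ls/n,L)$-list-decodable and $|C|\ge2Lq^a$, then $q^{Lt}\ge e^{as/n}$.
\end{theorem}

\begin{proof}
Choose a codeword $c$ and an $a$-element subset $A$ of the head, uniformly and independently. Let $X$ be the number of codewords, including $c$, that agree with $c$ on $A$. For a fixed $A$, let $N_z$ be the number of codewords whose restriction to $A$ is $z\in[q]^A$. By Cauchy--Schwarz,
\[
\E[X\mid A]\ =\ \frac1{|C|}\sum_z N_z^2\ \ge\ \frac{|C|}{q^a}\ \ge\ 2L .
\]
Now fix $c$ instead, and sort the codewords $c'$ by $\Delta=\Delta(c,c')$. Those with $\Delta>m-a$ cannot agree with $c$ on $A$. The others are of two kinds.
\begin{enumerate}
\item At most $L$ of them have $\Delta\le s$, by Lemma~\ref{lem:neighbors} with $0$ in place of $t$.
\item At most $Lq^{Lt}$ of them have $s<\Delta\le m-a$, by Lemma~\ref{lem:neighbors} and~\eqref{eq:condition}. Each of these agrees with $c$ on $A$ with probability
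\[
\prod_{i=0}^{a-1}\Bigl(1-\frac{\Delta}{m-i}\Bigr)\ \le\ \Bigl(1-\frac sn\Bigr)^a\ \le\ e^{-as/n}.
\]
\end{enumerate}
Therefore $2L\le\E[X]\le L+Lq^{Lt}e^{-as/n}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\eps\le R(1-R)/20$, since otherwise the bound follows from $q\ge2$. Set
\[
a=\lfloor Rn\rfloor-L,\qquad
s=\Bigl\lfloor\frac{(1-R-\eps)n}{L+1}\Bigr\rfloor,\qquad
t=\Bigl\lceil\frac{2\eps n}{L-1}\Bigr\rceil .
\]
Then $C$ is $(Ls/n,L)$-list-decodable, $|C|\ge q^{L}q^a\ge2Lq^a$, and $a+Ls\le n$. Since $L\ge2$ and $\eps n\ge3L\ge2(L+1)$, we have
\[
a\ge\bigl(R-\tfrac12\eps\bigr)n,\qquad
(L+1)s\ge\bigl(1-R-\tfrac32\eps\bigr)n,\qquad
Lt\le4\eps n+L\le5\eps n .
\]
Adding the first two inequalities gives $n-a-(L+1)s\le2\eps n\le(L-1)t$, so~\eqref{eq:condition} holds. By the assumption on $\eps$, they also give $a\ge Rn/2$ and $Ls\ge\frac23(L+1)s\ge(1-R)n/2$. In particular $Ls\ge5\eps n\ge Lt$, so $t\le s$. Theorem~\ref{thm:integer} now yields
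\[
q^{5\eps n}\ \ge\ q^{Lt}\ \ge\ e^{as/n}\ \ge\ 2^{R(1-R)n/(4L)} .
\]
Raising both sides to the power $1/(5\eps n)$ completes the proof.
\end{proof}

\section{Concluding Remarks}

Lemma~\ref{lem:neighbors} shows why unique decoding escapes the bound. Paying a factor $q^{Lt}$ in the number of neighbors extends the head radius by $(L-1)t$. For $L\ge2$, a factor $q^{O(\eps n)}$ is thus enough to cover a gap of $\eps n$. For $L=1$ the radius does not grow at all.

We do not settle the following question from~\cite{AGL24}.

\begin{question}
For $n$ large enough, does Theorem~\ref{thm:main} hold with an exponent $\Omega_R(1/\eps)$ whose constant is the same for every $L\ge2$?
\end{question}

Our constant does give some progress. As noted in~\cite[Section 1]{AGL24}, the list-decoding capacity theorem implies $q\ge2^{\Omega_R(\min\{L,1/\eps\})}$ for any family of rate-$R$, $(\frac{L}{L+1}(1-R-\eps),L)$-list-decodable $q$-ary codes with $n\to\infty$. Following~\cite[Section 5]{AGL24}, use this bound when $L\ge1/\sqrt\eps$, and use Theorem~\ref{thm:main} otherwise. The result is $q\ge2^{\Omega_R(1/\sqrt\eps)}$ for every such family, uniformly in $L\ge2$. In~\cite{AGL24} this conclusion required an assumption on the minimum distance.

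\end{document}
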